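\documentclass[prx,onecolumn,notitlepage,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,physics,dsfont}
\usepackage[hidelinks]{hyperref}
\newtheorem{result}{Result}
\newcommand{\id}{\mathds{1}}
\newcommand{\nod}{\varnothing}

\begin{document}

\title{Decoy-state quantum key distribution with a leaky source:\\ finite-key security and order-optimal loss tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum key distribution transmitter can leak the bit, basis, intensity and global phase of its pulses. Sixto \textit{et al.} proved the security of decoy-state BB84 in this situation from a single bound $\epsilon$ on the infidelity of the emitted states. Their proof is asymptotic and, with passive phase randomization, gives no key once the gain falls below $\sqrt\epsilon$. Here we show that a gain of order $\epsilon$ is sufficient, which is the best possible order. For their channel model, a closed-form bound tolerates $\epsilon=6.9\times10^{-4}$, compared with about $10^{-6}$, and at $\epsilon=10^{-6}$ it gives a key at 145 km. The proof holds for finite keys against coherent attacks. It also admits Trojan-horse probes that are entangled across rounds and limited only in the total number of rounds they occupy. The asymptotic rate is the value of a classical convex program. For unbiased BB84 with reverse reconciliation, we construct an attack that attains this value, and thus determine the worst-case Devetak--Winter rate exactly.
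\end{abstract}
\maketitle

\section{Introduction}

Most quantum key distribution (QKD) systems run the BB84 protocol with phase-randomized laser pulses and decoy states~\cite{hwang,lmc,wang}. The usual security argument requires that the eavesdropper, Eve, learns about the settings of the sender, Alice, only through the intended pulses. Real transmitters meet this requirement only approximately. They radiate, and they reflect light that Eve injects in a Trojan-horse attack (THA)~\cite{gisin}. Leakage of the bit, basis and intensity was analyzed in~\cite{lucamarini,tamaki,navarrete22}. Leakage of the global phase is harder to handle, because the emitted light is then no longer a mixture of photon-number states.

Sixto \textit{et al.}~\cite{sixto} treated all four settings together, assuming only that each emitted state has fidelity at least $1-\epsilon$ with the intended one. They replace the photon-number states by the eigenvectors of the phase-averaged state, and control these by perturbation theory. Each eigenvalue is then uncertain by $\sqrt\epsilon$, and this uncertainty does not decrease with the channel loss. They report a positive asymptotic key rate for $\epsilon$ up to about $10^{-6}$.

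The subject has advanced in several directions. For single-photon sources with a fidelity bound there are finite-key proofs~\cite{framework} and tight numerical asymptotic rates~\cite{partial,optimal}. For decoy states, Ref.~\cite{sixto26} gives an analytical finite-key proof with bit and basis leakage. Ref.~\cite{navarrete26} gives a numerical one in which the photon-number components and their probabilities may depend on present and past settings. The closest in scope is the numerical framework of Wiesemann \textit{et al.}~\cite{wiesemann}, which optimizes over Gram matrices of purified signal states. It combines THAs, intensity leakage and imperfect phase randomization, for imperfections that are independent between rounds. Generic leakage registers can also be handled with chain rules~\cite{amt}. To our knowledge, none of these works determines how much loss is tolerable for a given $\epsilon$ when the global phase leaks, gives a matching attack for that case, or covers probes with arbitrary entanglement between rounds.

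In this paper we address these three questions.
\begin{enumerate}
\item We derive a closed-form key rate that is positive for a signal gain $Q_\mu\geq400\,\epsilon$ at a $1\%$ error rate. No key is possible for gains below $\epsilon$, while the analysis of~\cite{sixto} needs gains above $\sqrt\epsilon$. For small $\epsilon$ and negligible dark counts, the tolerable loss in decibels is thus doubled to leading order.
\item We prove composable finite-key security against coherent attacks. Eve may entangle her probes and concentrate them on rounds of her choice.
\item We express the asymptotic rate as a convex program over seven-outcome distributions. We show that it is exact for unbiased BB84 with reverse reconciliation, and for any basis probabilities if multiphoton pulses are regarded as tagged.
\end{enumerate}

The proof never diagonalizes the emitted state. We use its Fourier components with respect to the global phase, which are defined for every side channel. The decoy-state relations are imposed on a leak-free reference source, where they hold exactly, and the leakage enters once per setting through one overlap.

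Several ingredients are borrowed. Comparing actual and reference states under the same attack is the idea of the reference technique~\cite{reference}, which is related to the quantum coin~\cite{gllp,lopreskill}. Fourier components were used for known, discretely randomized states in~\cite{cao,sixto}. Dominating a single-round operator by one that acts only on Alice's side is the method of~\cite{zhou,navarrete26}. We apply it multiplicatively, as in product rules for semidefinite programs~\cite{mittal} and in the spirit of marginal-constrained entropy accumulation~\cite{meat}.

Section~\ref{sec:protocol} defines the protocol and the source. Section~\ref{sec:security} contains the security proof, Sec.~\ref{sec:loss} evaluates the loss tolerance, and Sec.~\ref{sec:tight} treats tightness. We conclude in Sec.~\ref{sec:conclusions}. The longer proofs are in the Appendices.

\section{Protocol description and transmitted states}\label{sec:protocol}

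{\it Protocol description.---} In each of $N$ rounds, (1) Alice draws a setting $s=(\beta,\alpha)$, where $\beta$ belongs to a finite set of intensities, not all zero, and $\alpha\in\{Z,X\}$ is a basis. She also draws a uniform bit $j$ and a uniform phase $\theta\in[0,2\pi)$, and runs her transmitter with $x=(s,j,\theta)$. (2) Bob draws a basis and measures.

After all rounds, (3) they announce the settings $s$, Bob's bases and the detected rounds. Independently of the detections, they label each round as a key, test or discarded round. Rounds with different bases are always discarded. The joint probabilities of the setting and the label are $p_s^{\rm key}$, $p_s^{\rm test}>0$ and $p_s^{\rm dis}$. (4) In each test round they disclose their bits and record $y=\nod$ (no detection), $y=0$ (agreement) or $y=1$ (error). They abort unless
\begin{equation}\label{eq:test}
\sum_{k\ {\rm test}}t_{s_k}(y_k)\geq\Theta ,
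\end{equation}
where the real functions $t_s$ and the threshold $\Theta$ are fixed in advance. (5) They apply error correction, error verification and two-universal privacy amplification to the detected key rounds. The raw key may be either Alice's string or Bob's (reverse reconciliation).

{\it Assumptions.---} We assume that $(a)$ all random choices are independent between rounds and independent of Eve. We also assume that $(b)$ Bob's measurement consists of a basis-independent channel into a system $B$, spanned by a qubit and a no-detection state $\ket\nod$, followed by an ideal $Z$ or $X$ measurement. This holds for the standard active receiver with identical threshold detectors and random assignment of double clicks~\cite{beaudry,tsurumaru}. We regard that channel as part of Eve's attack. Appendix~\ref{app:ext} shows that our closed-form rate needs only the basis-independent detection efficiency assumed in~\cite{sixto}.

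{\it Transmitted states.---} The intended pulse is
\begin{equation}\label{eq:ideal}
\ket{\varphi_x}=\sum_{n\geq0}\sqrt{p_{n|\beta}}\,e^{in\theta}\ket{n,j_\alpha},\qquad p_{n|\beta}=e^{-\beta}\frac{\beta^n}{n!}.
\end{equation}
Here $\ket{n,j_\alpha}$ has $n$ photons in the mode $j_\alpha$, and the modes are related like the qubit states $\ket{j_X}=(\ket{0_Z}+(-1)^j\ket{1_Z})/\sqrt2$.

In round $k$ the actual transmitter receives a system $F_k$, such as the part of Eve's light that passes the isolation. It applies an unknown isometry $\hat U_{k,x}$, measurable in $\theta$, from $F_k$ to a system $C_k$ made of the signal modes and a side channel $E_k$. Eve receives all of $C_k$. We assume that $(c)$ there is a contraction $\hat J_k:F_k\to E_k$, independent of $x$, such that
\begin{equation}\label{eq:c}
\Re\big[\hat U_{k,x}^\dagger(\ket{\varphi_x}\otimes\hat J_k)\big]\geq\hat J_k^\dagger\hat J_k=:\id-\hat L_k\qquad\text{for all }x,
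\end{equation}
where $\Re$ denotes the Hermitian part. The operator $\hat L_k$ describes the event that round $k$ leaks. Finally, $(d)$ the joint state $\rho_F$ of $F_1\cdots F_N$ is prepared before the run, may be purified by Eve, and satisfies
\begin{equation}\label{eq:d}
\Tr\Big[\rho_F\bigotimes_{k=1}^N(\id+z\hat L_k)\Big]\leq(1+z\epsilon)^N\qquad\text{for all }z\geq0 .
\end{equation}
Alice and Bob need to know only the number $\epsilon\in(0,1)$. Two cases are of particular interest.

{\it Independent side channels.---} Let $F_k$ be trivial and $\hat J_k=\sqrt{1-\epsilon}\ket{\rm v}$ for a fixed state $\ket{\rm v}$ of $E_k$. Then Eq.~\eqref{eq:d} holds with equality. Equation~\eqref{eq:c} is satisfied by any emitted states $\ket{\psi_x}$ which, for a suitable choice of their overall phases, obey
\begin{equation}\label{eq:indep}
\braket{\varphi_x,{\rm v}}{\psi_x}\geq\sqrt{1-\epsilon}.
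\end{equation}
This is the model of~\cite{sixto}.

{\it Entangled probes.---} Suppose only that the transmitter works as intended when no probe photon reaches it, so that $\hat U_{k,x}\ket{\rm vac}=\ket{\varphi_x}\ket{\rm v}$. On other inputs it may reveal $x$ completely, and may also alter the signal. Then Eq.~\eqref{eq:c} holds with $\hat J_k=\ketbra{\rm v}{\rm vac}$, and $\hat L_k$ projects onto the nonvacuum states. Since $(1+z)^{\epsilon}\leq1+z\epsilon$, Eq.~\eqref{eq:d} holds for every state, however entangled, in which at most $\epsilon N$ rounds are occupied.

If this limit is exceeded with probability $\delta'$, then $\rho_F$ is within trace distance $\sqrt{\delta'}$ of a state that respects it, and the secrecy parameter below grows by at most $2\sqrt{\delta'}$. For example, suppose that Eve injects at most $n_{\rm in}$ photons during the whole run, through an attenuator of transmittance $\eta_{\rm iso}$. By the Chernoff bound one may take $\epsilon=2\eta_{\rm iso}n_{\rm in}/N$ and $\delta'=e^{-\epsilon N/6}$. No bound on the individual probes is needed.

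\subsection{Active phase randomization and pulse correlations}

The model of Eq.~\eqref{eq:indep} admits two variations, both proved in Appendix~\ref{app:ext}. If $\theta$ is drawn from $D$ equally spaced values, our lower bounds on the key hold with $\sqrt\epsilon$ replaced by $\sqrt\epsilon+\sqrt{2\mu^D/D!}$, where $\mu$ is the largest intensity. If each emitted state also depends on the values of $x$ in the previous $l$ rounds, the asymptotic lower bounds hold with $\epsilon$ replaced by $1-(1-\epsilon)^{l+1}$.

\section{Security proof}\label{sec:security}

\subsection{Virtual protocol}\label{sec:virtual}

Let $A$ be a qubit, and let $G$ be a register with orthonormal basis $\{\ket n\}_{n\in\mathbb Z}$. Given $s$, we let Alice apply
\begin{equation}\label{eq:T}
\hat T_{k,s}=\frac1{\sqrt2}\sum_{j=0}^1\sum_{n\in\mathbb Z}\ket{j_\alpha}_A\ket n_G\otimes\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-in\theta}\,\hat U_{k,(s,j,\theta)} .
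\end{equation}
By Parseval's identity this is an isometry, and measuring $A$ in the basis $\alpha$ and discarding $G$ reproduces the actual transmitter averaged over $\theta$. Since $\theta$ is never announced, we may analyze this virtual source instead. The same construction applied to Eq.~\eqref{eq:ideal} gives the reference state
\begin{equation}\label{eq:Phi}
\ket{\Phi_s}=\sum_{n\geq0}\sqrt{p_{n|\beta}}\ket n_G\ket{\Phi_{n,\alpha}},\qquad
\ket{\Phi_{n,\alpha}}=\frac1{\sqrt2}\sum_j\ket{j_\alpha}_A\ket{n,j_\alpha}.
\end{equation}
Averaging Eq.~\eqref{eq:c} over $j$ and $\theta$, and using Parseval's identity again, we find
\begin{equation}\label{eq:overlap}
\Re\big[\hat T_{k,s}^\dagger(\ket{\Phi_s}\otimes\hat J_k)\big]\geq\id-\hat L_k .
\end{equation}
We shall use only three properties of the reference states:
\begin{enumerate}
\item[(P1)] $\ket{\Phi_{0,\alpha}}=\ket{+_\alpha}_A\ket{\rm vac}$, where $\ket{+_\alpha}=(\ket{0_\alpha}+\ket{1_\alpha})/\sqrt2$;
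\item[(P2)] $\ket{\Phi_{1,Z}}=\ket{\Phi_{1,X}}$;
\item[(P3)] $\ket{\Phi_{n,\alpha}}$ does not depend on $\beta$.
\end{enumerate}

Let $\bar\alpha$ be the basis other than $\alpha$. In a detected round, define the bit error $b$ and the phase error $f$ by the commuting Pauli observables $\sigma_\alpha\otimes\sigma_\alpha=(-1)^b$ and $\sigma_{\bar\alpha}\otimes\sigma_{\bar\alpha}=(-1)^f$ on $AB$. We consider the projective measurement $\{\hat\Pi_{\alpha,o}\}_o$ on $AGB$ with the seven outcomes
\begin{equation}
o=\begin{cases}\nod&\text{no detection},\\
(1,b,f)&\text{detection, $G$ in $\ket1$, errors $b$ and $f$},\\
(*,b)&\text{detection, $G$ orthogonal to $\ket1$, bit error $b$}.\end{cases}
\end{equation}
The test result $y=y(o)$ is a function of $o$. Note that $\hat\Pi_{X,(1,b,f)}=\hat\Pi_{Z,(1,f,b)}$.

Let $\mathcal I$ be the set of families of distributions $\bar P=(\bar P_s)_s$ of the form
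\begin{equation}\label{eq:I}
\begin{gathered}
\bar P_{\beta,Z}(1,b,f)=p_{1|\beta}Y_1^{bf},\qquad \bar P_{\beta,X}(1,b,f)=p_{1|\beta}Y_1^{fb},\\
\bar P_{\beta,\alpha}(*,b)=\tfrac12p_{0|\beta}Y_0+\sum_{n\geq2}p_{n|\beta}Y_{n,\alpha}^b ,
\end{gathered}
\end{equation}
with the remaining probability assigned to $\nod$. The yields are nonnegative and satisfy $Y_0\leq1$, $\sum_{b,f}Y_1^{bf}\leq1$ and $\sum_bY_{n,\alpha}^b\leq1$. These are the usual decoy-state relations. The central object of our analysis is
\begin{equation}\label{eq:F}
\mathcal F_\epsilon=\Big\{P=(P_s)_s:\ \text{there is }\bar P\in\mathcal I\text{ with }\sum_o\sqrt{P_s(o)\bar P_s(o)}\geq\sqrt{1-\epsilon}\ \text{ for all }s\Big\}.
\end{equation}
The set $\mathcal I$ is a continuous affine image of a product of simplices, and the sum in Eq.~\eqref{eq:F} is continuous and jointly concave. Hence both sets are compact and convex.

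To see the role of $\mathcal F_\epsilon$, take a source obeying Eq.~\eqref{eq:indep} and a collective attack. Let $P_s$ be the distribution of $o$, and let $\bar P_s$ be the distribution that the same attack would produce from $\ket{\Phi_s}\ket{\rm v}$. Properties (P1)--(P3) give $\bar P\in\mathcal I$. Eve's isometry preserves the overlap of the two states, so the Cauchy--Schwarz inequality gives $P\in\mathcal F_\epsilon$.

\subsection{Coherent attacks}

For a coherent attack this argument cannot be repeated round by round. Conditioning on Bob's outcomes in other rounds can bias Alice's systems, and with entangled probes it can make a leak certain. Nevertheless, the set $\mathcal F_\epsilon$ still controls all exponential moments.

\begin{result}\label{res:moment}
Assume $(a)$--$(d)$. For any attack and any nonnegative functions $g_s$,
\begin{equation}\label{eq:moment}
\sum_{s_1,\dots,s_N}\ \sum_{o_1,\dots,o_N}\Pr[o_1,\dots,o_N|s_1,\dots,s_N]\prod_{k=1}^Ng_{s_k}(o_k)\leq\Big[\max_{P\in\mathcal F_\epsilon}\sum_{s,o}P_s(o)g_s(o)\Big]^N .
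\end{equation}
\end{result}

The proof is given in Appendix~\ref{app:moment}.

\subsection{Secret-key length}

Before the run, fix $\gamma>0$ and strictly positive conditional distributions $\pi_s(f|b)$. Any choice is secure. Define
\begin{equation}
w_s(1,b,f)=1+\log_2\pi_s(f|b),\qquad w_s(*,b)=w_s(\nod)=0,
\end{equation}
and
\begin{equation}\label{eq:M}
M=\max_{P\in\mathcal F_\epsilon}\sum_{s,o}P_s(o)\Big[p_s^{\rm dis}+p_s^{\rm test}e^{\gamma t_s(y(o))}+p_s^{\rm key}e^{-\gamma w_s(o)}\Big].
\end{equation}
Any upper bound on $M$ may be used in its place, and Eq.~\eqref{eq:dual} provides explicit ones.

\begin{result}\label{res:finite}
Assume $(a)$--$(d)$, let $\delta,\delta_{\rm c}\in(0,1)$, and put
\begin{equation}\label{eq:H}
H=\Theta-\frac{N\ln M+2\ln(1/\delta)}{\gamma}.
\end{equation}
Suppose that error correction has at most $2^{\lambda_{\rm EC}}$ possible transcripts, and that verification uses a two-universal hash of $\lceil\log_2(1/\delta_{\rm c})\rceil$ bits. Then a key of length
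\begin{equation}\label{eq:length}
\ell\leq H-\lambda_{\rm EC}-\lceil\log_2(1/\delta_{\rm c})\rceil-2\log_2(1/\delta)
\end{equation}
is $\delta_{\rm c}$-correct and $3\delta$-secret against coherent attacks.
\end{result}

\begin{proof}
Let $\Sigma_t$ be the left-hand side of Eq.~\eqref{eq:test}, and let $\Sigma_w=\sum_{k\ {\rm key}}w_{s_k}(o_k)$. Result~\ref{res:moment}, with $g_s$ equal to the bracket in Eq.~\eqref{eq:M}, states that $\mathbb E\,e^{\gamma(\Sigma_t-\Sigma_w)}\leq M^N$. By Markov's inequality,
\begin{equation}\label{eq:fail}
\Pr[\Sigma_t\geq\Theta\text{ and }\Sigma_w<H]\leq M^Ne^{-\gamma(\Theta-H)}=\delta^2 .
\end{equation}
Appendix~\ref{app:pa} derives secrecy from Eq.~\eqref{eq:fail}. Correctness follows from the two-universality of the verification hash.
\end{proof}

Now let the honest channel be memoryless, with gains $Q_s$ and error rates $e_s$. We write $O=(O_s)_s$ for the corresponding distributions of $y$, so that $O_s(\nod)=1-Q_s$ and $O_s(1)=Q_se_s$. With $P_s(1,b)=\sum_fP_s(1,b,f)$ and $h$ the binary entropy, define
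\begin{align}
S(P)&=\sum_sp_s^{\rm key}\sum_bP_s(1,b)\Big[1-h\Big(\frac{P_s(1,b,1)}{P_s(1,b)}\Big)\Big],\\
S_\epsilon(O)&=\min\big\{S(P):\ P\in\mathcal F_\epsilon,\ \text{$y$ has distribution $O_s$ under $P_s$ for all $s$}\big\}.\label{eq:program}
\end{align}
We consider only statistics for which this program is feasible. By Gibbs' inequality, $S(P)=\sup_\pi\sum_{s,o}p_s^{\rm key}P_s(o)w_s(o)$. In particular, the program is convex.

\begin{result}\label{res:asym}
Let $f_{\rm EC}$ be the efficiency of error correction. As $N\to\infty$, Result~\ref{res:finite} achieves every rate below
\begin{equation}\label{eq:rate}
R=S_\epsilon(O)-f_{\rm EC}\sum_sp_s^{\rm key}Q_sh(e_s),
\end{equation}
and the honest channel passes the test with probability tending to one.
\end{result}

\begin{proof}
Put $\bar t=\sum_{s,y}p_s^{\rm test}O_s(y)t_s(y)$ and
\[
\mathcal L(P;\pi,t)=\bar t+\sum_{s,o}P_s(o)\big[p_s^{\rm key}w_s(o)-p_s^{\rm test}t_s(y(o))\big].
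\]
The supremum over $t$ enforces the constraint in Eq.~\eqref{eq:program}, so $S_\epsilon(O)=\min_{P\in\mathcal F_\epsilon}\sup_{\pi,t}\mathcal L$. The function $\mathcal L$ is continuous, affine in $P$ and concave in $(\pi,t)$, and $\mathcal F_\epsilon$ is compact and convex. By the minimax theorem~\cite{sion}, for each $\zeta>0$ there are $\pi$ and $t$ with $\mathcal L\geq S_\epsilon(O)-\zeta$ on all of $\mathcal F_\epsilon$.

Let $K$ bound $|t_s|$ and $|w_s|$. Hoeffding's lemma gives $\ln M\leq\gamma[\bar t-S_\epsilon(O)+\zeta]+\gamma^2K^2/2$. Choosing $\Theta=N(\bar t-\zeta)$ and $\gamma=N^{-1/2}$, we obtain
\[
H\geq N[S_\epsilon(O)-2\zeta]-\sqrt N\,[K^2/2+2\ln(1/\delta)].
\]
The honest channel passes the test by the law of large numbers.
\end{proof}

\subsection{Yield and phase-error estimation in closed form}

Consider the protocol simulated in~\cite{sixto}. It has intensities $\mu>\nu>0$ and vacuum, and it draws its key from $s=(\mu,Z)$, with $p^{\rm key}_{\mu,Z}\to1$. For $q\geq0$ write
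\begin{equation}
[q]_+=(\sqrt q+\sqrt\epsilon)^2,\qquad[q]_-=\big(\max\{\sqrt q-\sqrt\epsilon,0\}\big)^2,
\end{equation}
and define
\begin{align}
Y^{\rm L}&=\max\Big\{0,\ \frac{\mu}{\nu(\mu-\nu)}\Big(e^\nu[Q_{\nu,Z}]_--\frac{\nu^2}{\mu^2}e^\mu[Q_{\mu,Z}]_+-\frac{\mu^2-\nu^2}{\mu^2}[Q_{0,Z}]_+\Big)\Big\},\label{eq:YL}\\
\xi^{\rm U}&=\min_{\beta\in\{\mu,\nu\}}\frac{e^\beta[Q_{\beta,X}e_{\beta,X}]_+-\frac12[Q_{0,Z}]_-}{\beta},\label{eq:xiU}\\
q^{\rm L}&=[\mu e^{-\mu}Y^{\rm L}]_-,\qquad z^{\rm U}=[\mu e^{-\mu}\xi^{\rm U}]_+ .
\end{align}

\begin{result}\label{res:closed}
The rate of this protocol satisfies
\begin{equation}\label{eq:closed}
R\geq q^{\rm L}\Big[1-h\Big(\min\Big\{\frac{z^{\rm U}}{q^{\rm L}},\frac12\Big\}\Big)\Big]-f_{\rm EC}Q_{\mu,Z}h(e_{\mu,Z}),
\end{equation}
where the first term is zero if $q^{\rm L}=0$.
\end{result}

\begin{proof}
Let $P$ be feasible in Eq.~\eqref{eq:program}, with reference $\bar P$. Suppose that an event has probability $q=\sin^2a$ under $P_s$ and $\bar q=\sin^2\bar a$ under $\bar P_s$, where $a,\bar a\in[0,\pi/2]$. Equation~\eqref{eq:F} and the Cauchy--Schwarz inequality give $\cos(a-\bar a)\geq\sqrt{1-\epsilon}$. Therefore
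\begin{equation}\label{eq:sqrt}
|\sqrt q-\sqrt{\bar q}|\leq\sin|a-\bar a|\leq\sqrt\epsilon .
\end{equation}

Put $Y_1=\sum_{b,f}Y_1^{bf}$ and $\xi=\sum_bY_1^{b1}$, and let $\bar Q_\beta$ be the detection probability under $\bar P_{\beta,Z}$. As in~\cite{ma}, Eq.~\eqref{eq:I} and the inequality $\nu^n\leq\nu^2\mu^{n-2}$ for $n\geq2$ give
\[
e^\nu\bar Q_\nu-\frac{\nu^2}{\mu^2}e^\mu\bar Q_\mu\leq\frac{\mu^2-\nu^2}{\mu^2}Y_0+\frac{\nu(\mu-\nu)}{\mu}Y_1,\qquad Y_0=\bar Q_0 .
\]
Moreover, the error probability under $\bar P_{\beta,X}$ is at least $e^{-\beta}(Y_0/2+\beta\xi)$. With Eq.~\eqref{eq:sqrt}, these relations yield $Y_1\geq Y^{\rm L}$ and $\xi\leq\xi^{\rm U}$.

Under $\bar P_{\mu,Z}$, the outcomes $(1,b,f)$ have total probability $\mu e^{-\mu}Y_1$, and those with $f=1$ have probability $\mu e^{-\mu}\xi$. By Eq.~\eqref{eq:sqrt}, the corresponding probabilities under $P_{\mu,Z}$ are at least $q^{\rm L}$ and at most $z^{\rm U}$. The claim follows from the concavity of $h$ and its monotonicity on $[0,1/2]$.
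\end{proof}

Equation~\eqref{eq:sqrt} explains the improvement. A probability of size $Q$ is uncertain by $2\sqrt{\epsilon Q}+\epsilon$ rather than by $\sqrt\epsilon$, so the leakage enters only through the ratio $\epsilon/Q$.

\section{Loss tolerance}\label{sec:loss}

In this section the statistics are the same in both bases, and we drop the basis index. All our numbers come from the explicit inequalities below; no simulation is involved.

\begin{result}\label{res:loss}
\textup{(i)} Let $\mu=0.5$, $\nu=0.15$ and $f_{\rm EC}\leq1.16$. Suppose that $Q_\nu\geq0.3\,Q_\mu$, $Q_0\leq10^{-3}Q_\mu$ and $e_\mu\leq0.01$. Then
\begin{equation}
Q_\mu\geq400\,\epsilon\quad\Longrightarrow\quad R\geq0.023\,Q_\mu .
\end{equation}
\textup{(ii)} If all gains are at most $\epsilon$, no post-processing yields a key that is secure for every source obeying Eq.~\eqref{eq:indep}.

\noindent\textup{(iii)} If all gains are at most $\sqrt\epsilon$, the bound of~\cite{sixto} for passive phase randomization gives no key.
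\end{result}

\begin{proof}
(i) Equation~\eqref{eq:closed} is homogeneous in the gains and $\epsilon$, so we work in units of $Q_\mu$. Then $\sqrt\epsilon\leq0.05$, $[Q_\nu]_-\geq0.2477$, $[Q_\mu]_+\leq1.1025$ and $[Q_0]_+\leq0.0067$. Hence
\[
Y^{\rm L}\geq\tfrac{200}{21}\,(1.1618\times0.2477-0.1484\times1.1025-0.91\times0.0067)\geq1.124 .
\]
It follows that $\mu e^{-\mu}Y^{\rm L}\geq0.3408$ and $q^{\rm L}\geq0.284$. Taking $\beta=\mu$ in Eq.~\eqref{eq:xiU} gives $z^{\rm U}\leq(0.1+2\times0.05)^2=0.04$, so that $z^{\rm U}/q^{\rm L}\leq0.141$. Since $h(0.141)\leq0.587$ and $h(0.01)\leq0.0808$, we get $R\geq0.284\times0.413-1.16\times0.0808>0.023$.

(ii) This is the familiar unambiguous-discrimination attack~\cite{dusek}. Let
\[
\ket{\psi_x}=\ket{\varphi_x}\big(\sqrt{1-\epsilon}\ket{\rm v}+\sqrt\epsilon\ket{s,j}\big),
\]
where $\ket{\rm v}$ and the states $\ket{s,j}$ are orthonormal. Eve measures the side channel and learns $(s,j)$ with probability $\epsilon$. In that case, with probability $Q_s/\epsilon$, she sends the BB84 state, flipping its bit with probability $e_s$. Otherwise she sends $\ket\nod$. This reproduces $O$. Given Eve's classical record, Bob's data are independent of Alice's, so no key can be distilled, even with two-way communication~\cite{maurer}.

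(iii) With $p_n^{\rm L}=\max\{p_{n|\beta}-\sqrt\epsilon,0\}$, the linear program of~\cite{sixto} imposes, for each intensity,
\[
\sum_{n\leq n_{\rm cut}}p_n^{\rm L}Y^n_\beta\leq Q_\beta\leq1-\sum_{n\leq n_{\rm cut}}p_n^{\rm L}(1-Y_\beta^n),\qquad 0\leq Y_\beta^n\leq1 .
\]
Its other constraints are satisfied whenever the yields do not depend on $\beta$. Since $\sum_np_n^{\rm L}\leq1-\sqrt\epsilon$, setting all yields to zero is feasible. The lower bound on the single-photon yield therefore vanishes.
\end{proof}

We now apply part (i) to the channel model of~\cite{sixto}. At a distance of $d$ km it has transmittance $\eta=0.65\times10^{-0.02d}$, dark-count probability $p_{\rm d}=7.2\times10^{-8}$ and misalignment angle $0.08$. Its statistics satisfy
\begin{equation}
Q_\beta=1-(1-p_{\rm d})^2e^{-\eta\beta},\qquad Q_\beta e_\beta\leq\eta\beta\sin^2(0.08)+p_{\rm d},
\end{equation}
where the inequality holds because an error requires a click in the wrong detector. The concavity of $Q_\beta$ gives $Q_\nu\geq0.3\,Q_\mu$. Also, $Q_0\leq1.44\times10^{-7}$ and $\eta\mu\leq1.18\,Q_\mu$. The conditions on the statistics in (i) thus hold whenever $Q_\mu\geq1.44\times10^{-4}$, and we obtain Table~\ref{tab}. For comparison, the largest $\epsilon$ with a positive rate reported in~\cite{sixto}, with optimized intensities and at any distance, is about $10^{-6}$.

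\begin{table}[h]
\caption{\label{tab}Guarantees of Result~\ref{res:loss}(i) for the channel model of~\cite{sixto}. The intensities are fixed to $0.5$, $0.15$ and $0$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
Distance (km)&$Q_\mu$ at least&Tolerated $\epsilon$&Asymptotic key per pulse, at least\\\hline
0&$0.277$&$6.9\times10^{-4}$&$6.3\times10^{-3}$\\
45&$4\times10^{-2}$&$10^{-4}$&$9.2\times10^{-4}$\\
95&$4\times10^{-3}$&$10^{-5}$&$9.2\times10^{-5}$\\
145&$4\times10^{-4}$&$10^{-6}$&$9.2\times10^{-6}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Optimal side channels}\label{sec:tight}

Result~\ref{res:loss} determines the threshold up to a constant factor. We now show that, in two cases, the program of Eq.~\eqref{eq:program} loses nothing.

Let $H_B(O)$ be the infimum of the von Neumann entropy per round of Bob's raw key, conditioned on Eve's system and the announcements. The infimum runs over all sources obeying Eq.~\eqref{eq:indep} and all collective attacks that produce $O$. Define $H_A(O)$ in the same way for Alice's raw key. We say that multiphoton pulses are \emph{tagged} if the components with $n\geq2$ in Eq.~\eqref{eq:ideal} carry an additional label that reveals $\alpha$, in the spirit of~\cite{gllp}. Tagging preserves (P1)--(P3), and hence all our lower bounds.

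\begin{result}\label{res:tight}
We always have $H_A(O),H_B(O)\geq S_\epsilon(O)$. Suppose that either \textup{(i)} $p_s^{\rm key}$ and $O_s$ do not depend on the basis, or \textup{(ii)} multiphoton pulses are tagged. Then
\begin{equation}
H_B(O)=S_\epsilon(O).
\end{equation}
If in addition one intensity is zero, then $H_A(O)\leq S_\epsilon(O)+(\sqrt{Q_{0,Z}}+2\sqrt\epsilon)^2$.
\end{result}

The proof is given in Appendix~\ref{app:attack}. It starts from an attack on the reference source that produces $\bar P$, and rescales its seven branches so that they produce $P$. Running Eve's unitary backwards then turns the rescaled states into admissible emitted states.

In either case, Eq.~\eqref{eq:rate} with $f_{\rm EC}=1$ is the worst-case Devetak--Winter rate~\cite{dw} for reverse reconciliation. No other analysis, numerical or analytical, can certify a larger entropy for Bob's raw key from $\epsilon$ and $O$ alone. Moreover, by Result~\ref{res:asym}, coherent attacks and entangled probes do not lower this rate.

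\section{Conclusions}\label{sec:conclusions}

We have shown that decoy-state BB84 tolerates uncharacterized leakage of all its settings as long as the gain exceeds a constant multiple of $\epsilon$. This is the same scaling as for a single-photon source. The much stronger sensitivity to global-phase leakage suggested by the perturbative analysis is therefore a feature of that analysis and not of the protocol. Our proof is valid for finite keys and entangled probes, and its asymptotic rate is exact in the cases of Result~\ref{res:tight}.

Some limits should be noted. We have not proved exactness for biased bases with untagged pulses, and exactness does not refer to protocols with added noise or advantage distillation. A side channel that is known to have a special form may allow higher rates. We have not treated probes chosen adaptively from the transmitter's earlier outputs. Nor have we treated detector imperfections, which Refs.~\cite{sixto26,navarrete26,wiesemann} include.

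\appendix

\section{Proof of Result~\ref{res:moment}}\label{app:moment}

Choose numbers $u_s>\max_og_s(o)$ and $\kappa_s\geq0$. Put $u=\sum_su_s$, $\kappa=\sum_s\kappa_s$ and
\begin{equation}
\bar g_s(o)=\frac{\kappa_s^2}{u_s-g_s(o)} .
\end{equation}
Define
\begin{equation}
\begin{aligned}
m_0&=\max\Big\{\sum_sp_{0|\beta}\bar g_s(\nod),\ \tfrac12\sum_{s,b}p_{0|\beta}\bar g_s(*,b)\Big\},\\
m_1&=\max\Big\{\sum_sp_{1|\beta}\bar g_s(\nod),\ \max_{b,f}\sum_\beta p_{1|\beta}\big[\bar g_{\beta,Z}(1,b,f)+\bar g_{\beta,X}(1,f,b)\big]\Big\},\\
m_{n,\alpha}&=\max_{o\in\{\nod,(*,0),(*,1)\}}\sum_\beta p_{n|\beta}\bar g_{\beta,\alpha}(o)\qquad(n\geq2).
\end{aligned}
\end{equation}
A linear function on $\mathcal I$ is maximized by choosing a vertex of each simplex of yields. Hence
\begin{equation}\label{eq:m}
m:=m_0+m_1+\sum_{n\geq2,\alpha}m_{n,\alpha}=\max_{\bar P\in\mathcal I}\sum_{s,o}\bar P_s(o)\bar g_s(o).
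\end{equation}
We first show that the left-hand side of Eq.~\eqref{eq:moment} is at most $\mathcal D^N$, where
\begin{equation}\label{eq:dual}
\mathcal D=u-(1-\epsilon)(2\kappa-m).
\end{equation}
We then minimize $\mathcal D$.

\subsection{Single-round inequality}

We introduce a space that holds the actual and reference states side by side. Let $\mathcal V$ be the closed subspace of $\bigoplus_s(AG\oplus AG)$ formed by the tuples $(a_s,r_s)_s$ in which the $a_s$ are arbitrary and
\begin{equation}\label{eq:r}
r_s=\sqrt{p_{0|\beta}}\ket0_G\ket{+_\alpha}_Av_0+\sqrt{p_{1|\beta}}\ket1_Gv_1+\sum_{n\geq2}\sqrt{p_{n|\beta}}\ket n_Gv_{n,\alpha}.
\end{equation}
Here $v_0\in\mathbb C$ and $v_1\in A$ are common to all $s$, and $v_{n,\alpha}\in A$ is common to all $\beta$. For any Hilbert space $\mathcal H$, the elements of $\mathcal V\otimes\mathcal H$ have the same form, with $v_0\in\mathcal H$ and $v_1,v_{n,\alpha}\in A\otimes\mathcal H$.

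Define operators $\hat\Omega$ on $\mathcal V\otimes B$ and $\hat\Lambda$ on $\mathcal V$ by the quadratic forms
\begin{align}
\langle\hat\Omega\rangle&=\sum_{s,o}g_s(o)\|\hat\Pi_{\alpha,o}a_s\|^2,\\
\langle\hat\Lambda\rangle&=\sum_s\big[u_s\|a_s\|^2-2\kappa_s\Re\braket{a_s}{r_s}\big]+m_0\|v_0\|^2+m_1\|v_1\|^2+\sum_{n\geq2,\alpha}m_{n,\alpha}\|v_{n,\alpha}\|^2 .\label{eq:Lambda}
\end{align}
The last three terms sum to at most $\max_{s,o}\bar g_s(o)\sum_s\|r_s\|^2$, so $\hat\Lambda$ is bounded. The same expression gives the form of $\hat\Lambda\otimes\id$ on $\mathcal V\otimes\mathcal H$. We claim that
\begin{equation}\label{eq:opineq}
0\leq\hat\Omega\leq\hat\Lambda\otimes\id_B .
\end{equation}

Expand $\|\hat\Pi_{\alpha,o}[(u_s-g_s(o))a_s-\kappa_sr_s]\|^2\geq0$, divide by $u_s-g_s(o)$, and sum over $o$. This gives
\begin{equation}\label{eq:square}
\sum_og_s(o)\|\hat\Pi_{\alpha,o}a_s\|^2\leq u_s\|a_s\|^2-2\kappa_s\Re\braket{a_s}{r_s}+\sum_o\bar g_s(o)\|\hat\Pi_{\alpha,o}r_s\|^2 .
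\end{equation}
The projectors are diagonal in $n$, so the last term, summed over $s$, splits according to Eq.~\eqref{eq:r}.
\begin{itemize}
\item For $n=0$, the qubit $A$ is in the state $\ket{+_\alpha}$, so a detection gives each value of $b$ with equal weight. The contribution is at most $m_0\|v_0\|^2$.
\item For $n=1$, all settings apply the same projectors to the same vector $v_1$, because $\hat\Pi_{X,(1,f,b)}=\hat\Pi_{Z,(1,b,f)}$. The contribution is at most $m_1\|v_1\|^2$.
\item For $n\geq2$ and fixed $\alpha$, all intensities apply the same projectors to $v_{n,\alpha}$. The contribution is at most $m_{n,\alpha}\|v_{n,\alpha}\|^2$.
\end{itemize}
This proves Eq.~\eqref{eq:opineq}.

\subsection{Extension to $N$ rounds}

Let $\hat\Gamma_k$ map $\ket\phi\in F_k$ to the tuple with $a_s=\hat T_{k,s}\ket\phi$ and $r_s=\ket{\Phi_s}\otimes\hat J_k\ket\phi$. By (P1)--(P3) this tuple lies in $\mathcal V\otimes C_k$, and each of $v_0$, $v_1$ and $v_{n,\alpha}$ has norm $\|\hat J_k\phi\|$. Writing $c=2\kappa-m$, Eqs.~\eqref{eq:overlap} and~\eqref{eq:Lambda} give
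\begin{equation}\label{eq:W}
0\leq\hat W_k:=\hat\Gamma_k^\dagger(\hat\Lambda\otimes\id)\hat\Gamma_k\leq(u-c)\id+c\hat L_k .
\end{equation}

Let $\ket{\rho_F}$ purify $\rho_F$. Eve's attack is an isometry $\hat V$ from $C_1\cdots C_N$ and the purifying system to $B_1\cdots B_N$ and her final system. Put $\ket\Xi=\hat V\bigotimes_k\hat\Gamma_k\ket{\rho_F}$. The component of $\ket\Xi$ labeled by $a_{s_1},\dots,a_{s_N}$ is the state of the virtual protocol for those settings. The left-hand side of Eq.~\eqref{eq:moment} therefore equals $\bra\Xi\hat\Omega^{\otimes N}\ket\Xi$.

Tensor products preserve inequalities between positive operators, and $\hat V$ does not act on the spaces $\mathcal V$. Hence
\begin{equation}
\bra\Xi\hat\Omega^{\otimes N}\ket\Xi\leq\bra\Xi\hat\Lambda^{\otimes N}\ket\Xi=\Tr\Big[\rho_F\bigotimes_k\hat W_k\Big]\leq\Tr\Big[\rho_F\bigotimes_k\big((u-c)\id+c\hat L_k\big)\Big].
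\end{equation}
We have $u-c\geq0$, because $u_s-2\kappa_s+\bar g_s(o)\geq g_s(o)\geq0$ for all $s$ and $o$. If $c\geq0$, Eq.~\eqref{eq:d} bounds the last expression by $(u-c+c\epsilon)^N=\mathcal D^N$; the case $u=c$ follows by continuity. If $c<0$, we use the bound just proved with all $\kappa_s=0$, which is $u^N\leq\mathcal D^N$.

\subsection{Optimization}

By Eq.~\eqref{eq:m}, $\mathcal D=\max_{\bar P\in\mathcal I}\sum_s\mathcal D_s$, where
\begin{equation}
\mathcal D_s=u_s-2(1-\epsilon)\kappa_s+(1-\epsilon)\sum_o\frac{\kappa_s^2\,\bar P_s(o)}{u_s-g_s(o)} .
\end{equation}
This function is continuous, jointly convex in $(u_s,\kappa_s)$ and affine in $\bar P$. Since $\mathcal I$ is compact and convex, the minimax theorem~\cite{sion} gives $\inf\mathcal D=\max_{\bar P}\sum_s\inf\mathcal D_s$.

For fixed $\bar P_s$, consider the maximization of $\sum_oP_s(o)g_s(o)$ over the distributions $P_s$ that satisfy the inequality in Eq.~\eqref{eq:F}. Its Lagrangian, with multipliers $u_s$ and $2\kappa_s\sqrt{1-\epsilon}$, is
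\[
\sum_oP_s(o)g_s(o)+u_s\Big[1-\sum_oP_s(o)\Big]+2\kappa_s\sqrt{1-\epsilon}\Big[\sum_o\sqrt{P_s(o)\bar P_s(o)}-\sqrt{1-\epsilon}\Big].
\]
The supremum over $P_s\geq0$ equals $\mathcal D_s$ for $u_s>\max_og_s(o)$. It is infinite for smaller $u_s$, and at the boundary it equals the limit from above. Slater's condition holds, because $\epsilon>0$ and we may mix $\bar P_s$ with a small amount of the uniform distribution. By strong duality, $\inf\mathcal D_s$ equals the constrained maximum. Thus $\inf\mathcal D=\max_{P\in\mathcal F_\epsilon}\sum_{s,o}P_s(o)g_s(o)$, which completes the proof.

\section{Privacy amplification}\label{app:pa}

We use the standard counting of phase-error patterns~\cite{koashi,bouman}, together with the leftover hash lemma~\cite{lhl,bfs} in the following form. Suppose that a subnormalized classical-quantum state satisfies $\rho_{\mathsf ZE'}\leq2^{-H'}\id\otimes\omega_{E'}$ with $\Tr\omega\leq1$. Then two-universal hashing of $\mathsf Z$ to $\ell$ bits gives a state within trace distance $\frac122^{(\ell-H')/2}$ of one in which the key is uniform and independent of $E'$ and the seed. Raw keys are padded with zeros to $N$ bits.

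In the virtual protocol, first measure $y$ in the test rounds. In the key rounds, measure whether there is a detection and, if there is, measure $b$ and whether $G$ is in $\ket1$. These measurements commute with the actual ones. Let $\mathsf R$ be the record of their outcomes, the settings and the labels. Give Eve a copy of $\mathsf R$ and all systems except the pairs $AB$ of the $n_{\rm key}$ detected key rounds, and call her total system $E'$. She can then generate the announcements of steps (3) and (4) herself. For each $\mathsf R$ the global state is pure.

Each remaining pair lies in the two-dimensional space fixed by $b$. In that space the eigenbasis of $f$ is unbiased with respect to the key bit of either party. Given $\mathsf R$, the sum $\Sigma_w$ is a function of the pattern $\mathbf f\in\{0,1\}^{n_{\rm key}}$, and $\sum_{\mathbf f}2^{\Sigma_w}=2^{n_{\rm key}}$ by the definition of $w_s$. The set $\mathcal T$ of patterns with $\Sigma_w\geq H$ therefore has at most $2^{n_{\rm key}-H}$ elements.

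Keep only the records that pass the test, and project onto $\mathcal T$. By Eq.~\eqref{eq:fail}, the projection removes a weight of at most $\delta^2$, so it changes the state by at most $\delta$ in trace distance. For each $\mathsf R$ the projected vector has the form $\sum_{\mathbf f\in\mathcal T}\ket{\mathbf f}\ket{e_{\mathbf f}}$. For any value of the raw key, Eve's unnormalized state is then
\begin{equation}\label{eq:count}
2^{-n_{\rm key}}\Big(\sum_{\mathbf f\in\mathcal T}\pm\ket{e_{\mathbf f}}\Big)\Big(\sum_{\mathbf f\in\mathcal T}\pm\ket{e_{\mathbf f}}\Big)^\dagger\leq2^{-n_{\rm key}}|\mathcal T|\sum_{\mathbf f\in\mathcal T}\dyad{e_{\mathbf f}}\leq2^{-H}\sum_{\mathbf f\in\mathcal T}\dyad{e_{\mathbf f}},
\end{equation}
by the Cauchy--Schwarz inequality. Summing over $\mathsf R$, we obtain $\rho_{\mathsf ZE'}\leq2^{-H}\id\otimes\omega_{E'}$ with $\Tr\omega\leq1$.

The part of this state in which verification succeeds and a given transcript occurs obeys the same inequality. Adding the transcript to $E'$ thus leaves $H'=H-\lambda_{\rm EC}-\lceil\log_2(1/\delta_{\rm c})\rceil$. By Eq.~\eqref{eq:length}, the hashing error is at most $\delta/2$. Undoing the projection costs $\delta$ for the real state and $\delta$ for the ideal one, so the key is $3\delta$-secret.

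\section{Proof of Result~\ref{res:tight}}\label{app:attack}

{\it Lower bound.---} Any admissible source and collective attack give a feasible $P$, as shown in Sec.~\ref{sec:virtual}. Reveal to Eve the value of $b$ and whether $G$ is in $\ket1$. Conditioned on $(1,b)$, the key bit and $f$ are unbiased observables of one qubit. The uncertainty relation $H({\rm key}|E')+H(f)\geq1$~\cite{berta} then bounds the entropy of either raw key below by $S(P)$.

{\it Choice of the optimizer.---} Let $(P,\bar P)$ attain the minimum in Eq.~\eqref{eq:program}. In case (i), exchanging the two bases, together with $Y_1^{bf}\leftrightarrow Y_1^{fb}$, gives another optimizer. By convexity their average is optimal too. We may thus assume that $Y_{n,Z}^b=Y_{n,X}^b$. In case (ii), Eve reads $\alpha$ from the tag when $n\geq2$. In both cases she can therefore apply the yields $Y_{n,\alpha}^b$.

{\it Attack on the reference source.---} Eve holds a flag with values $\nod$, $1$ and $*$, a qubit $B'$, and a memory. She coherently records the photon number $n$ and acts as follows.
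\begin{itemize}
\item If $n=0$, with amplitude $\sqrt{Y_0}$ she prepares $BB'$ in the state $(\ket{0_Z0_Z}+\ket{1_Z1_Z})/\sqrt2$ and sets the flag to $*$.
\item If $n=1$, with amplitude $(Y_1^{bf})^{1/2}$ she applies $\sigma_X^b\sigma_Z^f$ to the photon and sends it as $B$. She records $(b,f)$ and sets the flag to $1$.
\item If $n\geq2$, she regards the pulse as $n$ qubits in the state $\ket{j_\alpha}^{\otimes n}$. With amplitude $(Y_{n,\alpha}^b)^{1/2}$ she applies $(\sigma_X\sigma_Z)^b$ to two of them, which become $B$ and $B'$. She stores the others, records $b$ and sets the flag to $*$.
\item With the remaining amplitude she stores the input, sends $\ket\nod$ and sets the flag to $\nod$.
\end{itemize}
This defines an isometry $\hat V_0$. By Eq.~\eqref{eq:I},
\begin{equation}
\hat V_0\ket{\varphi_x}\ket{\rm v}=\sum_o\sqrt{\bar P_s(o)}\ket{\chi_{x,o}},
\end{equation}
where the unit vectors $\ket{\chi_{x,o}}$ have the following properties.
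\begin{itemize}
\item In $\ket{\chi_{x,\nod}}$, both $B$ and the flag have the value $\nod$.
\item In $\ket{\chi_{x,(*,b)}}$, the flag is $*$, and both $B$ and $B'$ are in the state $\ket{(j\oplus b)_\alpha}$. The memory contains $b$ unless it records $n=0$.
\item Up to a sign independent of $j$, $\ket{\chi_{x,(1,b,f)}}$ equals $e^{i\theta}(-1)^{fj}\ket{(j\oplus b)_\alpha}_B$ times the flag $1$ and the record. The record is $(b,f)$ for $\alpha=Z$ and $(f,b)$ for $\alpha=X$.
\end{itemize}
If $\bar P_s(o)=0$, we choose any unit vector with the listed properties. For each $x$, the seven vectors are orthonormal.

{\it Construction of the source.---} Take the side channel and Eve's memory large enough that the domain and the range of $\hat V_0$ both have countably infinite codimension. Then $\hat V_0$ extends to a unitary $\hat V$. Define
\begin{equation}
\ket{\psi_x}=\hat V^\dagger\sum_o\sqrt{P_s(o)}\ket{\chi_{x,o}} .
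\end{equation}
These states are normalized, and $\braket{\varphi_x,{\rm v}}{\psi_x}=\sum_o\sqrt{P_s(o)\bar P_s(o)}\geq\sqrt{1-\epsilon}$. They therefore obey Eq.~\eqref{eq:indep}. When Eve applies $\hat V$ to them, the result $y$ has distribution $O_s$ for each $j$ and $\theta$.

{\it Eve's information.---} After the announcements, Eve measures the flag. If it is $*$, she measures $B'$ in the basis $\alpha$ and learns Bob's bit. If it is $1$, she reads $b$ from the record. The bit $j$ is then still uniform, and she holds the pure state
\[
\sum_f\pm(-1)^{fj}\sqrt{P_s(1,b,f)/P_s(1,b)}\,\ket f .
\]
Its average over $j$ is diagonal, so her conditional entropy is $1-h\big(P_s(1,b,1)/P_s(1,b)\big)$. Her measurements cannot decrease the conditional entropy. Hence $H_B(O)\leq S(P)=S_\epsilon(O)$.

Finally, Eve knows $b$ in every detected round, except when the flag is $*$ and $n=0$. Outside this event, Alice's and Bob's bits are equivalent for her. For the reference source the event has probability at most $Y_0$, and $Y_0\leq[Q_{0,Z}]_+$. By the argument for Eq.~\eqref{eq:sqrt}, its probability for the actual source is at most $(\sqrt{Q_{0,Z}}+2\sqrt\epsilon)^2$. This gives the bound on $H_A(O)$.

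\section{Variations of the model}\label{app:ext}

\subsection{Discrete phases}

Consider Eq.~\eqref{eq:indep} with $D\geq2$ equally spaced phases. In Eq.~\eqref{eq:T}, replace the integral by the average over these phases, and let $n$ run from $0$ to $D-1$. The resulting vector again reproduces the actual source. Its overlap with the vector built in the same way from $\ket{\varphi_x}\ket{\rm v}$ is at least $\sqrt{1-\epsilon}$. The latter vector has overlap $1-\tau$ with $\ket{\Phi_s}\ket{\rm v}$, where $\tau=\sum_{n\geq D}p_{n|\beta}\leq\mu^D/D!$.

The two corresponding angles have sines at most $\sqrt\epsilon$ and $\sqrt{2\tau}$. Put $\sqrt{\epsilon'}=\sqrt\epsilon+\sqrt{2\mu^D/D!}$, and suppose that $\epsilon'<1$. The triangle inequality for angles gives Eq.~\eqref{eq:overlap} with $\hat J_k=\sqrt{1-\epsilon'}\ket{\rm v}$. The security proof uses assumption $(c)$ only through that equation, so it applies with $\epsilon'$ in place of $\epsilon$.

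\subsection{Pulse correlations}

Let the emitted state be $\bigotimes_k\ket{\psi_k}$, where $\ket{\psi_k}$ depends on $x_k,\dots,x_{k-l}$ and satisfies Eq.~\eqref{eq:indep} with $x=x_k$. The virtual source is obtained by applying Eq.~\eqref{eq:T} jointly to all bits and phases. Following~\cite{reference,navarrete26}, we treat later pulses as side channels and partition the rounds according to $k$ modulo $l+1$.

The statistics of one group do not change if we discard the registers $AG$ of the other rounds, which makes their values of $x$ classical. Condition on these values. For $k$ in the group, the block $\ket{\psi_k}\cdots\ket{\psi_{k+l}}$ then depends only on $x_k$. Its overlap with $\ket{\varphi_{x_k}}$ times a fixed vector is at least $(1-\epsilon)^{(l+1)/2}$. Result~\ref{res:moment} thus applies to each group, with $\epsilon'=1-(1-\epsilon)^{l+1}$.

H\"older's inequality over the groups gives $\mathbb E\,e^{\gamma(\Sigma_t-\Sigma_w)/(l+1)}\leq M^{N/(l+1)}$, with $M$ evaluated at $\epsilon'$. Equation~\eqref{eq:fail}, and hence Result~\ref{res:finite}, holds once $2\ln(1/\delta)$ in Eq.~\eqref{eq:H} is multiplied by $l+1$.

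\subsection{Receivers without a squashing model}

Replace $(b)$ by the assumption that Bob's two measurements have the same no-detection operator. They can then be realized as a common detection filter followed by binary measurements. Let the raw key be Alice's string from the $Z$ basis. Choose $\pi_s(f|b)$ independent of $b$, and choose $t_s(0)=t_s(1)$ for $\alpha=Z$.

The functions $g_s$ and $\bar g_s$ now depend only on the detection, on whether $G$ is in $\ket1$, and on whether the $X$ outcomes of Alice and Bob agree. Define $\hat\Omega$ with Bob's actual $X$ measurement. Equation~\eqref{eq:square} holds with the square roots of the measurement operators in place of the projectors. The three bounds that follow it also hold. For $n=1$, all settings use one common measurement. For $n=0$, agreement has conditional probability $1/2$ when $\alpha=X$, and does not enter when $\alpha=Z$. The case $n\geq2$ is unchanged. Hence Eq.~\eqref{eq:fail} holds with the same $M$.

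In Appendix~\ref{app:pa}, omit $b$ from the record of the key rounds, and make Bob's $X$ measurement projective by adding ancillas. Let $\mathbf f$ be the pattern of disagreements between the $X$ outcomes. After the projection onto $\mathcal T$, the state of Alice's raw key and $E'$ does not depend on how Bob measures. If he measures $X$, each of his outcome strings leaves at most $|\mathcal T|$ possible $X$ strings for Alice. Equation~\eqref{eq:count} applies to each such outcome, and the rest of the argument is unchanged.

With these restricted $\pi$ and $t$, the proof of Result~\ref{res:asym} gives the program of Eq.~\eqref{eq:program} without the constraints on the $Z$-basis error rates and without conditioning on $b$. The proof of Result~\ref{res:closed} bounds this relaxed program. Results~\ref{res:closed} and~\ref{res:loss}(i) therefore remain valid.

\end{document}
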